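# A necessary and sufficient condition for strong hyperbolicity of Green metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nica and Špakula proved that the Green metric of a symmetric, finitely supported random walk on a hyperbolic group is strongly hyperbolic. Work of Gouëzel extends this to superexponential tails and shows that it can fail for exponential tails. We find the exact condition, with no moment assumption. The Green metric of a symmetric step law $\mu$ with Green function $G$ is strongly hyperbolic and quasi-isometric to the word metric if and only if $\mu\le C\,G^{1+\alpha}$ for some $C,\alpha>0$. We deduce this from a characterization of the strong Ancona inequalities, which also covers non-symmetric walks and, for symmetric walks, holds up to the spectral radius.

## 1. Introduction

Throughout, $\Gamma$ is a non-elementary hyperbolic group with word metric $|x,y|$, word length $|g|$, closed balls $B(z,m)$, and Gromov product
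$$(x|y)_o=\tfrac12\big(|o,x|+|o,y|-|x,y|\big).$$
A metric is *strongly hyperbolic* [NS] if, for some $\varepsilon>0$, its Gromov product satisfies
$$e^{-\varepsilon(x|y)_o}\le e^{-\varepsilon(x|z)_o}+e^{-\varepsilon(z|y)_o}\qquad\text{for all }x,y,z,o.$$

Let $\mu$ be an *admissible* probability measure on $\Gamma$, meaning that its support generates $\Gamma$ as a semigroup. Put
$$G_r(x,y)=\sum_{n\ge0}r^n\mu^{*n}(x^{-1}y),\qquad F_r(x,y)=\frac{G_r(x,y)}{G_r(e,e)},$$
and let $R$ be the radius of convergence. Since $\Gamma$ is non-amenable, $R>1$ and $G_R$ is finite [W]. For symmetric $\mu$ and $0<r\le R$, the function $d_r=-\log F_r$ is a metric. The *Green metric* is $d_1$.

For four points of $\Gamma$, write
$$\Delta(x,x';y,y')=\tfrac12\big(|x,y|+|x',y'|-|x,x'|-|y,y'|\big),$$
$$X(x,x';y,y')=\frac{G_r(x,y)\,G_r(x',y')}{G_r(x,y')\,G_r(x',y)}.$$
In a tree, a positive $\Delta$ is the distance between $[x,x']$ and $[y,y']$. We consider three properties.

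* **(A$_r$)** *Ancona inequalities.* For each $D$ there is $C_D$ such that $G_r(x,y)\le C_D\,G_r(x,z)G_r(z,y)$ whenever $(x|y)_z\le D$.
* **(SA$_r$)** *Strong Ancona inequalities.* There are $C,\lambda,n_0>0$ such that $|\log X|\le Ce^{-\lambda\Delta}$ whenever $\Delta\ge n_0$.
* **(Gap$_r$)** There are $C,\alpha>0$ such that $\mu(g)\le Ce^{-\alpha|g|}\,G_r(e,g)$ for all $g$.

### Previous results

For finitely supported $\mu$, Ancona [Anc] proved (A$_r$) for $r<R$. The strong inequalities were developed in [INO, GL, G14], and Gouëzel [G14] proved them up to $r=R$ for symmetric finitely supported $\mu$. Blachère, Haïssinsky and Mathieu [BHM] related (A$_1$) to hyperbolicity of the Green metric. Nica and Špakula [NS, Theorem 6.1] deduced from (SA$_1$) that the Green metric of a symmetric finitely supported measure is strongly hyperbolic.

To my knowledge, the best general result for infinite support is due to Gouëzel [G15]; see also [SWX, §2.2]. It extends these inequalities, and hence the theorem of [NS], to measures with *superexponential tails*: $\sum_g e^{a|g|}\mu(g)<\infty$ for every $a$. Gouëzel also constructed symmetric measures with an exponential moment for which (A$_1$) fails [G15, §3].

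### New results

**Theorem 1.** *For a symmetric admissible probability measure $\mu$ on $\Gamma$, the following are equivalent.*

* *(a) The Green metric is strongly hyperbolic and quasi-isometric to the word metric.*
* *(b) There are $C,\alpha>0$ such that $\mu(g)\le C\,G_1(e,g)^{1+\alpha}$ for all $g$.*
* *(c) (Gap$_1$) holds.*

*In (a), "quasi-isometric to the word metric" may be replaced by "roughly geodesic". It may be omitted if $\mu$ has an exponential moment.*

**Theorem 2.** *Let $\mu$ be any admissible probability measure on $\Gamma$, and let $0<r\le R$.*

1. *(SA$_r$) holds if and only if both (A$_r$) and (Gap$_r$) hold.*
2. *If $r<R$, or if $\mu$ is symmetric, then (SA$_r$) is equivalent to (Gap$_r$) alone.*
3. *If $\mu$ is symmetric, then (Gap$_r$) holds if and only if $d_r$ is strongly hyperbolic and quasi-isometric to the word metric. In that case (A$_{r'}$) and (SA$_{r'}$) hold with constants independent of $r'\in[r,R]$.*

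A polynomial gap is enough for ordinary hyperbolicity. Define
$$\omega(t)=\sup_{|g|\ge t}\frac{r\mu(g)}{G_r(e,g)}.$$

**Theorem 3.** *Let $\mu$ be admissible, let $0<r<R$, and suppose $\sum_k k\,\omega(k)<\infty$. Then (A$_r$) holds and the Martin boundary of $G_r$ is $\partial\Gamma$. If $\mu$ is symmetric, then $d_r$ is hyperbolic. The hypothesis cannot be replaced by $\omega(k)=O(k^{-2}\log^2k)$.*

The gap condition can often be checked without computing $G$.

**Corollary 4.** *Let $\mu$ be symmetric and admissible. Its Green metric is strongly hyperbolic in each of the following cases.*

1. *$\mu(g)=O(\theta^{|g|})$ for some $\theta<\min_{|s|=1}F_1(e,s)$. This includes all superexponential tails.*
2. *There is $K$ such that $\mu(gh)\le K\mu(g)\mu(h)$ whenever $g,h\neq e$ and $|gh|=|g|+|h|$.*
3. *$\mu(g)\asymp e^{-s\,\mathrm{dist}(o,go)}$ for a geometric action of $\Gamma$ on a proper geodesic space, with any $s$ above the critical exponent.*

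Case 3 gives, on every $\Gamma$, examples whose tails decay at an arbitrarily small exponential rate. Section 7 shows that the size of the tails alone does not determine strong hyperbolicity.

We do not decide whether (Gap$_R$) implies (A$_R$) for non-symmetric measures. Nor do we treat Green metrics that are not quasi-isometric to the word metric.

### Method and credit

We study the walk conditioned to go from $x$ to $y$. Its expected time in a ball of radius $m$ is polynomial in $m$, uniformly in $x$, $y$ and the centre. A first-moment estimate then gives (A$_r$), and a Doeblin-type argument gives (SA$_r$). For the converse, (SA$_r$) yields a renewal inequality for the first step of the conditioned walk.

Condition (Gap$_r$) is an analogue of the mass gap condition of Ornstein–Zernike theory on $\mathbb Z^d$ (see [AIOV]). Theorem 2 is an analogue of Kendall's renewal theorem [K]. Using the visual length of a path to force it near a given point is close in spirit to [GGPY].

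## 2. Preliminaries

Fix $r\in(0,R]$ and drop it from the notation. The letter $C$ denotes constants that may change from line to line but do not depend on the points involved.

### Bridges

Put $p(u,v)=r\mu(u^{-1}v)$. A path $\gamma=(\gamma_0,\dots,\gamma_\ell)$, with $\ell\ge0$, has weight $\prod_t p(\gamma_t,\gamma_{t+1})$. The paths from $x$ to $y$ have total weight $G(x,y)$. Those that visit $y$ only at their last time have total weight $F(x,y)$.

The *bridge* $\mathbb P_{x,y}$ is the probability measure on paths from $x$ to $y$ that is proportional to weight. Under it:

* the expected number of visits to $u$ is $G(x,u)G(u,y)/G(x,y)$;
* the expected number of steps from $u$ to $v$ is $G(x,u)p(u,v)G(v,y)/G(x,y)$.

Splitting at the first visit to $z$ gives
$$\mathbb P_{x,y}(\text{visit }z)=\frac{G(x,z)G(z,y)}{G(e,e)G(x,y)}.\tag{2.1}$$
In particular $F(x,y)\ge F(x,z)F(z,y)$. Choose $\kappa\in(0,1)$ with $F(e,s)\ge\kappa$ whenever $|s|=1$. We obtain the Harnack inequalities
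$$G(x,y)\ge\kappa^{|x,x'|+|y,y'|}G(x',y'),\qquad G(x,y)\ge\kappa^{|x,y|}.\tag{2.2}$$
The same $\kappa$ works for all larger values of $r$.

Put $H(g)=G(e,g)G(g,e)$. By (2.1), $H(g)=G(e,e)^2\,\mathbb P_{e,e}(\text{visit }g)$. Paths are finite, so
$$H(g)\to0\quad\text{as }|g|\to\infty.\tag{2.3}$$

We also need Gouëzel's bound [G14, Lemma 2.5]:
$$\sum_{|g|=n}H(g)\le C\qquad\text{for all }n\text{ and all }r\le R.\tag{2.4}$$
His proof does not use finite support, and we recall it. For $1\le r<R$, the sums $h_n$ in (2.4) satisfy $\sum_n h_n=\sum_n(n+1)r^n\mu^{*n}(e)<\infty$. By [G14, Lemma 2.4], for all $x,y$ there is $a$ of bounded length with $|xay|\ge|x|+|y|$. Then $x$ lies near a geodesic $[e,xay]$. Hence, for fixed $|x|$ and $|y|$, the map $(x,y)\mapsto xay$ has bounded multiplicity. Also $H(x)H(y)\le CH(xay)$. Therefore $h_nh_m\le C\sum_{0\le i\le C}h_{n+m+i}$, with $C$ independent of $r$. Taking $n=m$ where $h_n$ is maximal bounds $\max h_n$ independently of $r$. Monotonicity in $r$ and monotone convergence give (2.4).

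### Geometry

Fix an integer $\delta\ge1$ such that $(u|w)_o\ge\min\{(u|v)_o,(v|w)_o\}-\delta$ for all points. Given a word geodesic $o=z_0,\dots,z_N=w$, define its *coordinate*
$$\pi(u)=(u|w)_o\in[0,N].$$
This function is 1-Lipschitz, and $\pi(z_j)=j$.

**Lemma 2.1.**

1. *If $i\le j\le\pi(u)$, then $(z_i|u)_{z_j}\le\delta$.*
2. *If $j=\lfloor\pi(u)\rfloor$, then $(u|w)_{z_j}\le\delta+1$ and $|u,z_j|\le(o|w)_u+2\delta+1$.*
3. *If $\pi(u)\le j$ and $\pi(v)>j+\delta$, then $(u|v)_{z_j}\le3\delta$.*

*Proof.* We use
$$(u|v)_{z_j}=j+(u|v)_o-(u|z_j)_o-(v|z_j)_o,\qquad (u|z_j)_o\ge\min\{\pi(u),j\}-\delta.$$
Part 1 follows since $(z_i|u)_o\le i=(z_i|z_j)_o$. The first claim of part 2 follows by taking $v=w$. For the second claim,
$$|u,z_j|=|o,u|+j-2(u|z_j)_o\le|o,u|-\pi(u)+1+2\delta,$$
and $|o,u|-\pi(u)=(o|w)_u$.

In part 3, the inequality $\pi(u)\ge\min\{(u|v)_o,\pi(v)\}-\delta$ forces $(u|v)_o\le\pi(u)+\delta$. So
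$$(u|v)_{z_j}\le j+(\pi(u)+\delta)-(\pi(u)-\delta)-(j-\delta)=3\delta.\qquad\blacksquare$$

If $\pi$ is the coordinate of a geodesic from $x$ to $y'$, direct computation gives
$$\Delta(x,x';y,y')=(y|y')_x-(x'|y')_x=\pi(y)-\pi(x').\tag{2.5}$$

Fix $\varepsilon>0$ with $e^{2\varepsilon\delta}\le2$, and put $\rho_z(u,v)=e^{-\varepsilon(u|v)_z}$. We use the standard chain inequality
$$\rho_z(u_0,u_n)\le2\sum_{t<n}\rho_z(u_t,u_{t+1})\qquad(n\ge1).\tag{2.6}$$
To prove it, call the sum $S$. Choose a step such that the portions of the chain before and after it each have sum at most $S/2$. By induction, each non-empty one of the three portions has endpoints with $\rho_z\le S$. Applying hyperbolicity at most twice gives $\rho_z(u_0,u_n)\le e^{2\varepsilon\delta}S$.

### Two facts about Ancona inequalities

By Lemma 2.1(2) and (2.2), it suffices to check (A$_r$) for $z$ on a geodesic $[x,y]$.

**Lemma 2.2.** *(SA$_r$) implies (A$_r$).*

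*Proof.* We may take $n_0$ to be an integer. Let $z\in[x,y]$. If $|z,y|<n_0$, use (2.2). Otherwise choose $z'\in[z,y]$ with $|z,z'|=n_0$. Then $\Delta(x,z;y,z')=n_0$, so $G(x,y)G(z,z')\le CG(x,z')G(z,y)$. Now apply (2.2). ∎

**Lemma 2.3 (backtracking).** *Assume (A$_r$). For every $\eta>0$ there is an integer $L\ge\delta$ such that, for every geodesic $(z_j)$ with coordinate $\pi$,*
$$\pi(u),\pi(v)\ge j+L\quad\Longrightarrow\quad\mathbb P_{u,v}(\text{visit }z_j)\le\eta.$$

*Proof.* Put $z'=z_{j+L}$. By Lemma 2.1(1),
$$G(u,z_j)\le C_\delta G(u,z')G(z',z_j),\qquad G(z_j,v)\le C_\delta G(z_j,z')G(z',v).$$
By (2.1), the probability in question is at most $C_\delta^2H(z_j^{-1}z')\,\mathbb P_{u,v}(\text{visit }z')$. Conclude by (2.3). ∎

## 3. Two uniform estimates for bridges

For an integer $m\ge1$, let
$$M(m)=\sup_{x,y,z}\ \sum_{u\in B(z,m)}\frac{G(x,u)G(u,y)}{G(x,y)}.$$
This is the supremum of the expected number of visits of a bridge to a ball of radius $m$.

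**Lemma 3.1.** *If $r<R$, then $M(m)\le Cm$. If $\mu$ is symmetric, or if (A$_r$) holds, then $M(m)$ is bounded by a polynomial in $m$, also when $r=R$.*

*Proof.* Let $B=B(z,m)$, and let $V$ be the number of visits to $B$. Cut a path that meets $B$ at its first visit $u$ and its last visit $v$. The middle portion is an arbitrary path from $u$ to $v$, and weights multiply. So, given the two outer portions, the middle portion has law $\mathbb P_{u,v}$. It contains all visits to $B$. It therefore suffices to bound $\mathbb E_{u,v}V$ for $u,v\in B$.

*Suppose $r<R$.* Choose $s>1$ with $sr<R$. By (2.2), the number of steps $\ell$ satisfies
$$\mathbb E_{u,v}\,s^\ell=\frac{G_{sr}(u,v)}{G_r(u,v)}\le G_{sr}(e,e)\,\kappa^{-4m}.$$
Jensen's inequality gives $\mathbb E_{u,v}V\le1+\mathbb E_{u,v}\ell\le Cm$.

*Suppose $\mu$ is symmetric.* Let $K$ be the matrix $(G(a,b))_{a,b\in B}$. It is a compression of the operator of convolution with $f=G(e,\cdot)\mathbf 1_{B(e,2m)}$. By (2.4), $\|f\|_2^2\le Cm$.

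Hyperbolic groups have the rapid decay property of Jolissaint and de la Harpe [dlH]: the convolution norm on $\ell^2(\Gamma)$ of a function supported in $B(e,n)$ is at most a fixed polynomial in $n$ times its $\ell^2$ norm. So $\|K\|$ is polynomially bounded in $m$.

The ratio $K^{m+1}(u,v)/G(u,v)$ is the expected number of tuples $t_1\le\dots\le t_m$ of visit times to $B$. There are at least $V^m/m!$ such tuples. Hence
$$(\mathbb E_{u,v}V)^m\le\mathbb E_{u,v}V^m\le m^m\|K\|^{m+1}\kappa^{-2m}.$$
Since $\|K\|\ge1$, we get $\mathbb E_{u,v}V\le m\kappa^{-2}\|K\|^2$.

*Suppose (A$_r$) holds.* Take a geodesic $(z_j)$ from $u$ to $v$. For $a\in B$ and $j=\lfloor\pi(a)\rfloor$, Lemma 2.1 and (2.1) give
$$G(u,a)G(a,v)\le C\,G(u,z_j)\,H(z_j^{-1}a)\,G(z_j,v)\le C\,G(u,v)\,H(z_j^{-1}a).$$
Here $j\le2m$ and $|z_j,a|\le4m$. Summing over $a$ and using (2.4) gives $\mathbb E_{u,v}V\le Cm^2$. ∎

For an integer $k\ge1$, let $\Lambda_{z,k}(\gamma)$ be the sum of $\rho_z(\gamma_t,\gamma_{t+1})$ over all steps with at least one endpoint outside $B(z,k)$. Put
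$$\beta(k)=\sup_{x,y,z}\mathbb E_{x,y}\Lambda_{z,k}.$$

**Lemma 3.2.** *We have*
$$\beta(k)\le\sum_{m\in\{k,2k,4k,\dots\}}\Big(M(2m)\,e^{-\varepsilon m/2}+M(2m)^2\,\omega(m/2)\Big).$$

*Proof.* Consider the steps $(u,v)$ with $m<\max\{|z,u|,|z,v|\}\le2m$.

If $|u,v|\le m/2$, then $(u|v)_z\ge m/2$. The expected number of these steps is at most $M(2m)$, which gives the first term.

If $|u,v|>m/2$, use $\rho_z\le1$ and $p(u,v)\le\omega(m/2)G(u,v)$. The expected contribution is at most
$$\frac{\omega(m/2)}{G(x,y)}\sum_{u,v\in B(z,2m)}G(x,u)G(u,v)G(v,y).$$
Summing first over $u$ and then over $v$ bounds this by $\omega(m/2)M(2m)^2$. ∎

## 4. The gap condition is sufficient

**Proposition 4.1.** *If $\beta(k)\to0$, then (A$_r$) holds, and $X\to1$ uniformly as $\Delta\to\infty$. If $\beta(k)$ decays exponentially, then (SA$_r$) holds.*

*Proof.* **Step 1: Ancona inequalities.** Let $(x|y)_z\le D$ and $k\ge D$. A path from $x$ to $y$ that avoids $B(z,k)$ has at least one step. By (2.6) it has $\Lambda_{z,k}\ge\frac12e^{-\varepsilon D}$. Thus
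$$\mathbb P_{x,y}(\text{avoid }B(z,k))\le2e^{\varepsilon D}\beta(k).$$
Choose $k=k(D)$ so that this is at most $\frac12$. By (2.1) and (2.2),
$$\tfrac12\le\sum_{u\in B(z,k)}\mathbb P_{x,y}(\text{visit }u)\le\#B(e,k)\,\kappa^{-2k}\,\mathbb P_{x,y}(\text{visit }z).$$
This is (A$_r$).

Fix $c\in(0,\frac12]$ such that $\mathbb P_{u,v}(\text{visit }z)\ge2c$ whenever $(u|v)_z\le3\delta$. Let $L$ be given by Lemma 2.3 with $\eta=c$.

**Step 2: a mixture of two bridges.** Fix $x,x',y,y'$. We may assume $y\ne y'$, since otherwise $X=1$. Define
$$h(u)=\frac{G(u,y)}{G(x,y)}+\frac{G(u,y')}{G(x,y')},\qquad\varphi(u)=\frac{G(u,y)}{G(x,y)\,h(u)}\in(0,1).$$
Then
$$\varphi(x)=\tfrac12,\qquad X(x,x';y,y')=\frac{1-\varphi(x')}{\varphi(x')}.\tag{4.1}$$

Let $\mathbb Q_u=\varphi(u)\mathbb P_{u,y}+(1-\varphi(u))\mathbb P_{u,y'}$. A path from $u$ to $w\in\{y,y'\}$ has $\mathbb Q_u$-probability equal to its weight divided by $h(u)G(x,w)$. Consequently, given an initial portion ending at $v$, the rest of the path has law $\mathbb Q_v$. Also $\varphi(u)$ is the $\mathbb Q_u$-probability of ending at $y$. It follows that
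$$\varphi(u)=\int\varphi(\gamma_\sigma)\,d\mathbb Q_u\tag{4.2}$$
for every stopping time $\sigma$ that is at most the number of steps.

Let $(z_j)$ be a geodesic from $x$ to $y'$, with coordinate $\pi$. Put $n=\lfloor\pi(y)\rfloor$, so that $\pi(y),\pi(y')\ge n$. For all integers $j\ge0$, define
$$\Omega_j=\{u:\pi(u)\le j\},\qquad a_j=\sup_{\Omega_j}\varphi-\inf_{\Omega_j}\varphi.$$
The sequence $a_j$ is non-decreasing and at most $1$.

**Step 3: an inequality for the oscillations.** Suppose $J:=j+L<n$, and let $u\in\Omega_j$. Let $\tau$ be the first exit time from $\Omega_J$. It exists because $y,y'\notin\Omega_J$.

By Lemma 2.1(3), $\mathbb Q_u(\text{visit }z_j)\ge2c$. By Lemma 2.3, $\mathbb Q_v(\text{visit }z_j)\le c$ for every $v\notin\Omega_J$. So the path visits $z_j$ before time $\tau$ with probability at least $c$.

Let $\sigma$ be the minimum of $\tau$ and the first visit time to $z_j$. The law of $\gamma_\sigma$ is the sum of a mass $c$ at $z_j$ and a positive measure $\nu_u$ of total mass $1-c$.

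Let $k\ge\delta$ be an integer. If $\gamma_\sigma\notin\Omega_{J+k}$, then $\sigma=\tau$ and $\gamma_\tau\notin B(z_J,k)$. Moreover $(\gamma_{\tau-1}|\gamma_\tau)_{z_J}\le3\delta$ by Lemma 2.1(3). Hence $\Lambda_{z_J,k}\ge e^{-3\varepsilon\delta}$. With $C_0=e^{3\varepsilon\delta}$, Markov's inequality for each of the two bridges gives
$$\nu_u(\Gamma\setminus\Omega_{J+k})\le C_0\beta(k).\tag{4.3}$$

For $u,u'\in\Omega_j$, the masses $c$ at $z_j$ cancel in (4.2), so
$$\varphi(u)-\varphi(u')=\frac1{1-c}\iint\big(\varphi(v)-\varphi(v')\big)\,d\nu_u(v)\,d\nu_{u'}(v').$$
The integrand is at most
$$a_{J+k}+a_{\lceil\pi(v)\rceil}\mathbf 1_{v\notin\Omega_{J+k}}+a_{\lceil\pi(v')\rceil}\mathbf 1_{v'\notin\Omega_{J+k}}.$$
Using (4.3), we obtain two bounds, valid whenever $j+L<n$ and $k\ge\delta$:
$$a_j\le(1-c)\,a_{j+L+k}+2C_0\beta(k),\tag{4.4}$$
$$a_j\le(1-c)\,a_{j+L+k}+2C_0\sum_{i\ge k}\beta(i)\,a_{j+L+i+1}.\tag{4.5}$$

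**Step 4: conclusion.** Let $j_0=\lceil\pi(x')\rceil$. Then $x,x'\in\Omega_{j_0}$, so $|\varphi(x')-\frac12|\le a_{j_0}$. By (2.5), $n-j_0\ge\Delta-2$.

If $\Delta-2\ge m(L+k)$, iterating (4.4) $m$ times gives
$$a_{j_0}\le(1-c)^m+2C_0\beta(k)/c.$$
Taking $k$ and $m$ large and using (4.1) shows that $X\to1$ uniformly as $\Delta\to\infty$.

Now suppose $\beta$ decays exponentially. Choose first $k$ large and then $\lambda>0$ small, so that
$$(1-c)e^{\lambda(L+k)}+2C_0\sum_{i\ge k}\beta(i)e^{\lambda(L+i+1)}\le1.$$
We claim that $a_j\le e^{\lambda(j+L-n)}$ for all $j\ge0$. This is trivial for $j+L\ge n$. For smaller $j$ it follows from (4.5) by downward induction. Thus $|\varphi(x')-\frac12|\le e^{\lambda(L+2-\Delta)}$, and (4.1) gives (SA$_r$). ∎

## 5. The gap condition is necessary

**Proposition 5.1.** *For every admissible $\mu$ and every $0<r\le R$, (SA$_r$) implies (Gap$_r$).*

*Proof.* By Lemma 2.2, (A$_r$) holds. Let $g\neq e$, and take a geodesic $e=z_0,\dots,z_N=g$ with coordinate $\pi$. We work under $\mathbb P=\mathbb P_{e,g}$. The first step has law
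$$\mathbb P(\gamma_1=u)=\frac{p(e,u)G(u,g)}{G(e,g)}.$$
Put $T=\lfloor\pi(\gamma_1)\rfloor\le N$. We will bound an exponential moment of $T$ independently of $g$.

For $1\le j\le N$, define
$$\theta_j(u)=\frac{G(u,z_j)\,G(e,g)}{G(e,z_j)\,G(u,g)}=\frac{\mathbb P_{u,g}(\text{visit }z_j)}{\mathbb P_{e,g}(\text{visit }z_j)}.$$
Since $z_j\ne e$, we have $\sum_up(e,u)G(u,z_j)=G(e,z_j)$. This says that
$$\mathbb E\,\theta_j(\gamma_1)=1.\tag{5.1}$$

By (A$_r$), the denominator $\mathbb P_{e,g}(\text{visit }z_j)$ is bounded below, so $\theta_j\le C$. By Lemma 2.3, there is $L$, independent of $g$ and $j$, such that
$$\theta_j(\gamma_1)\le\tfrac12\quad\text{on }\{T\ge j+L\}.$$

Next, $\theta_j(u)=X(e,u;z_j,g)^{-1}$, and $\Delta(e,u;z_j,g)=j-\pi(u)$ by (2.5). Use (SA$_r$) when $j-\pi(u)\ge n_0$, and the bound $\theta_j\le C$ otherwise. This gives
$$\theta_j(\gamma_1)-1\le Ce^{-\lambda(j-T)}\quad\text{on }\{T<j+L\}.$$

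Insert these two bounds in (5.1) and put $m=j+L$. We obtain
$$\mathbb P(T\ge m)\le C_1\,\mathbb E\big[e^{-\lambda(m-T)}\mathbf 1_{T<m}\big]\qquad\text{for all integers }m>L.\tag{5.2}$$
(For $m>N$ the left side is zero.)

Let $0<\alpha\le\lambda/2$. Multiply (5.2) by $e^{\alpha m}$ and sum over $m>L$. Since $\sum_{L<m\le T}e^{\alpha m}\ge(e^{\alpha T}-e^{\alpha L})/\alpha$, we get
$$\frac{\mathbb Ee^{\alpha T}-e^{\alpha L}}{\alpha}\le C_2\,\mathbb Ee^{\alpha T},\qquad C_2=C_1\sum_{i\ge1}e^{-\lambda i/2}.$$
The expectation is finite because $T\le N$. Choosing $\alpha=\min\{\lambda/2,1/(2C_2)\}$ gives $\mathbb Ee^{\alpha T}\le2e^{\alpha L}$. Keeping only the event $\gamma_1=g$, we conclude that
$$\frac{r\mu(g)\,G(e,e)}{G(e,g)}\,e^{\alpha|g|}\le2e^{\alpha L}.\qquad\blacksquare$$

**Proof of Theorem 2, parts 1 and 2.** Lemma 2.2 and Proposition 5.1 show that (SA$_r$) implies (A$_r$) and (Gap$_r$).

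Conversely, (Gap$_r$) says that $\omega$ decays exponentially. If $r<R$, or $\mu$ is symmetric, or (A$_r$) holds, then $M$ is polynomially bounded by Lemma 3.1. So $\beta$ decays exponentially by Lemma 3.2, and Proposition 4.1 gives (SA$_r$). ∎

## 6. The Green metric

In this section $\mu$ is symmetric and $d=d_r$. By (2.1), $F(e,g)^2=\mathbb P_{e,e}(\text{visit }g)<1$ for $g\ne e$, so $d$ is indeed a metric. Its balls are finite by (2.3).

Define $\Delta_d$ like $\Delta$, with $d$ in place of the word metric. Note that
$$-\log X=d(x,y)+d(x',y')-d(x,y')-d(x',y).$$
The four-point condition for hyperbolicity of $d$ says that $\min\{\Delta_d,-\frac12\log X\}$ is bounded above.

By [NS, Lemma 6.2], a hyperbolic metric $d$ is strongly hyperbolic if and only if there are $C,\lambda,n_0>0$ such that
$$|\log X|\le Ce^{-\lambda\Delta_d}\quad\text{whenever }\Delta_d\ge n_0.\tag{6.1}$$
Condition (6.1) itself implies the four-point condition, so it is equivalent to strong hyperbolicity.

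**Lemma 6.1.** *If (A$_r$) holds, then $d$ is roughly geodesic and quasi-isometric to the word metric. Moreover, writing $t^+=\max\{t,0\}$,*
$$C^{-1}\Delta^+-C\le\Delta_d^+\le C\Delta^++C.$$

*Proof.* By (A$_r$), $d(x,y)=d(x,z)+d(z,y)+O(1)$ whenever $(x|y)_z$ is bounded. We have $d(x,y)\le|x,y|\log(1/\kappa)$. For a linear lower bound, cut a word geodesic into pieces of a large fixed length and use that $d(e,g)\to\infty$ as $|g|\to\infty$. A word geodesic, reparametrized by $d$-distance from its starting point, is a rough geodesic for $d$.

Let $(z_j)$ be a geodesic from $x$ to $y'$. By Lemma 2.1(1) and (2), the $d$-Gromov product of $u$ and $y'$ at $x$ equals $d(x,z_{\lfloor\pi(u)\rfloor})+O(1)$. Put $i=\lfloor\pi(x')\rfloor$ and $j=\lfloor\pi(y)\rfloor$. The first identity in (2.5) holds for any metric, so
$$\Delta_d=d(x,z_j)-d(x,z_i)+O(1)=\operatorname{sign}(j-i)\,d(z_i,z_j)+O(1).$$
Since $\Delta=j-i+O(1)$, the comparison follows from the quasi-isometry. ∎

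**Proof of Theorem 2, part 3.** If (Gap$_r$) holds, then so do (SA$_r$) and (A$_r$). Lemma 6.1 gives the quasi-isometry and turns (SA$_r$) into (6.1).

Conversely, suppose $d$ is strongly hyperbolic and quasi-isometric to the word metric. Every hyperbolic metric space embeds isometrically in a geodesic hyperbolic space [BS, Theorem 4.1]. Word geodesics become uniform quasi-geodesics there. By the Morse lemma, $d$ is additive along them up to a bounded error. This is (A$_r$), as observed in [BHM]. Lemma 6.1 turns (6.1) into (SA$_r$), and (Gap$_r$) follows.

It remains to check uniformity. The constants in Proposition 4.1 depend only on $\Gamma$ with its word metric, on $\kappa$, and on upper bounds for $G(e,e)$, $H$, $M$ and $\omega$. For $r'\in[r,R]$ the same $\kappa$ works, and $G_r\le G_{r'}\le G_R$. This controls $G(e,e)$, $H$ and $\omega$. The bound on $M$ in the symmetric case of Lemma 3.1 is also uniform in $r'$. ∎

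**Proof of Theorem 1.** Here $r=1$. The equivalence of (a) and (c) is Theorem 2(3). Condition (c) implies (b) because $G(e,g)\ge\kappa^{|g|}$.

Assume (b). It can be written as
$$\mu(g)\le C_1e^{-\alpha d(e,g)}G(e,g).$$
To deduce (c), it suffices to prove that $W(n):=\max\{|g|:d(e,g)\le n\}$ is $O(n)$.

Fix an integer $n\ge1$ and $g$ with $d(e,g)\le n$. We work under $\mathbb P_{e,g}$, and $\ell$ is the number of steps. Fix $s\in(1,R)$. Since $F_s\le1$,
$$\mathbb Es^{\ell+1}=\frac{s\,G_s(e,g)}{G(e,g)}\le e^{Cn}.\tag{6.2}$$
In particular $\mathbb E\ell\le Cn$ and $\mathbb E\ell^2\le Cn^2$.

For an integer $k\ge0$, let $V_k$ count the steps $(u,v)$ with $d(u,v)>k$. Such steps satisfy $p(u,v)\le t_kG(u,v)$, where $t_k=C_1e^{-\alpha k}$. Cutting the path at $j$ marked steps of this kind gives
$$\mathbb E\binom{V_k}{j}\le t_k^{\,j}\,\frac{G^{2j+1}(e,g)}{G(e,g)}=t_k^{\,j}\,\mathbb E\binom{\ell+2j}{2j},\tag{6.3}$$
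where $G^{2j+1}$ is a matrix power.

The case $j=1$ gives $\mathbb EV_k\le Cn^2e^{-\alpha k}$. So there is an integer $k_n\le C\log(n+1)$, independent of $g$, with $\mathbb P(V_{k_n}=0)\ge\frac12$.

For large $k$, write $(1-\sqrt{t_k})^{-1}=s^{\theta}$, where $\theta\le C\sqrt{t_k}\le1$. Sum (6.3) over $j$, and then use (6.2) and Jensen's inequality:
$$\mathbb E\,2^{V_k}\le\mathbb E\sum_{i\ge0}t_k^{\,i/2}\binom{\ell+i}{i}=\mathbb E\,s^{\theta(\ell+1)}\le e^{C\theta n}.$$
By Jensen's inequality again, $\mathbb EV_k\le Cne^{-\alpha k/2}$. This also holds for the remaining small $k$, since $V_k\le\ell$.

On the event $\{V_{k_n}=0\}$, the triangle inequality gives $|g|\le\sum_{k<k_n}V_k\,W(k+1)$. Taking expectations and maximizing over $g$ yields
$$W(n)\le Cn\sum_{k<k_n}e^{-\alpha k/2}\,W(k+1).\tag{6.4}$$
For large $n$ we have $k_n\le\sqrt n$, so $W(n)\le Cn\,W(\lfloor\sqrt n\rfloor)$. By induction, $W(n)=O(n^3)$. The sums in (6.4) are therefore bounded, and $W(n)=O(n)$. This proves (c).

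We turn to the last two assertions of the theorem. Under (c), $d$ is roughly geodesic by Lemma 6.1. Conversely, a roughly geodesic invariant metric with finite balls is quasi-isometric to the word metric, by the Švarc–Milnor lemma.

Finally, suppose $\mu$ has an exponential moment. By symmetry $\mu^{*k}(g)\le R^{-k}$, so
$$G(e,g)\le\sum_{k\le\eta|g|}\mu^{*k}\{u:|u|\ge|g|\}+\sum_{k>\eta|g|}R^{-k}.$$
For small $\eta>0$, both sums decay exponentially in $|g|$, the first by Markov's inequality. So $d$ is quasi-isometric to the word metric. ∎

**Proof of Theorem 3.** Since $M(m)\le Cm$ and $\omega$ is non-increasing, Lemma 3.2 gives
$$\beta(k)\le Ce^{-\varepsilon k/4}+C\int_{k/4}^\infty t\,\omega(t)\,dt\longrightarrow0.$$
By Proposition 4.1, (A$_r$) holds and $X\to1$ uniformly as $\Delta\to\infty$. If $\mu$ is symmetric, Lemma 6.1 then gives the four-point condition for $d_r$.

The identification of the Martin boundary does not use symmetry. The Martin kernels $K_y(u)=G(u,y)/G(e,y)$ satisfy
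$$\frac{K_{y'}(u)}{K_y(u)}=X(e,u;y,y'),\qquad\Delta(e,u;y,y')\ge(y|y')_e-|u|.$$
So each function $y\mapsto K_y(u)$ extends continuously to $\Gamma\cup\partial\Gamma$.

Let $\xi\neq\xi'$ be boundary points, and let $u$ tend to $\xi$ along a geodesic ray from $e$. By (A$_r$), $K_\xi(u)\ge1/(CG(e,u))$ and $K_{\xi'}(u)\le C_{\xi,\xi'}G(u,e)$. By (2.3), $K_{\xi'}(u)/K_\xi(u)\to0$, so $K_\xi\ne K_{\xi'}$. By compactness, $\xi\mapsto K_\xi$ is a homeomorphism from $\partial\Gamma$ onto the Martin boundary.

The last assertion of the theorem is proved in Example 7.2. ∎

## 7. Examples

**Proof of Corollary 4.** We check (Gap$_1$). Case 1 follows from (2.2).

In case 2, fix a geodesic from $e$ to $g\ne e$. Each set of $j$ interior vertices determines a path from $e$ to $g$ of weight at least $K^{-j}\mu(g)$. Summing over all such sets gives
$$G_1(e,g)\ge(1+K^{-1})^{|g|-1}\mu(g).$$

Case 3 reduces to case 2. Indeed, by the Morse lemma, $|gh|=|g|+|h|$ implies $\mathrm{dist}(o,gho)\ge\mathrm{dist}(o,go)+\mathrm{dist}(o,ho)-C$. ∎

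**Example 7.1 (lighter tails can destroy strong hyperbolicity).** On the free group $\langle a,b,c\rangle$, let $\mu=(1-t)\mu_0+t\nu$ with $0<t\le\frac12$. Here $\mu_0$ is uniform on $\{a^{\pm1},c^{\pm1}\}$, and $\nu$ is the probability measure on $\langle b\rangle$ with
$$\nu(b^n)\propto e^{-s|n|}(1+|n|)^{-p},$$
for an arbitrary fixed $s>0$.

If $p=0$, the Green metric is strongly hyperbolic for every $t$, by Corollary 4(2).

If $p=2$, then $\nu*\nu\le K\nu$ for some $K$. A path that leaves $\langle b\rangle$ can re-enter it only at the point where it left. Hence
$$G(e,b^n)=\sum_{j\ge0}t^jA^{j+1}\nu^{*j}(b^n),$$
where $A$ is the total weight of the loops at $e$ that make no $\nu$-step inside $\langle b\rangle$. The convolution norm of $\mu_0$ is $\sqrt3/2$, so
$$A\le G(e,e)\le\frac1{(1-t)(1-\sqrt3/2)}\le15.$$
If $15Kt<1$, it follows that $G(e,b^n)\le C\mu(b^n)$ for $n\ne0$. So (Gap$_1$) fails. Since $\mu$ has an exponential moment, Theorem 1 shows that the Green metric is not strongly hyperbolic.

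**Example 7.2 (radial walks).** Let $\Gamma$ be free, with Cayley tree of degree $q+1$. Let $\mu$ be admissible, with $\mu(g)$ depending only on $|g|$. Take $r=1$, and put $v_n=q^nF(e,g)$ for $|g|=n$.

Let $b$ be a Busemann function with $b(e)=0$, decreasing towards its end. The function $q^{-b}$ has the mean value property on spheres, so it is $\mu$-harmonic. Optional stopping at a point of the ray towards that end gives $v_n\le1$.

We also have $v_{n+m}\ge v_nv_m$, and $\sum_n v_n=\infty$ because $\sum_gG(e,g)=\infty$. By Fekete's lemma, $v_n^{1/n}\to1$. Thus $G(e,g)=q^{-|g|}e^{o(|g|)}$, and Theorem 1 gives:

> *The Green metric of a radial walk on a free group is strongly hyperbolic if and only if the walk has an exponential moment.*

Now suppose the sphere of radius $n\ge1$ has mass $\asymp n^{-p}$, with $p\ge2$. The image of the walk under $b$ is a random walk on $\mathbb Z$. Its increment $Y$ takes the value $1$ with positive probability and satisfies $\mathbb Eq^{-Y}=1$. So $\mathbb EY\in(0,\infty]$, and this mean is finite exactly when $p>2$. Counting the points of a horosphere and applying the renewal theorem [F, XI.9] gives
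$$\sum_{b(g)=n}G(e,g)=G(e,e)\Big(v_n+\sum_{k\ge1}(q-1)q^{-k-1}v_{n+2k}\Big)\longrightarrow\frac1{\mathbb EY}\qquad(n\to\infty).$$

*The case $p>2$.* This limit, the bound $v_n\le1$ and (2.2) give $\inf_n v_n>0$. Hence $\omega(k)=O(k^{-p})$, and Theorem 3 applies. The Green metric is hyperbolic but not strongly hyperbolic.

*The case $p=2$.* Here $v_n\to0$. If (A$_1$) held, then $v_{n+m}\le Cv_nv_m$ would force exponential decay of $v_n$, contradicting $v_n^{1/n}\to1$. So (A$_1$) fails.

It remains to bound $\omega$ in this case. Let $|g|=n$ be large and put $m=\lfloor n/4\rfloor$. Let $G^{(m)}$ be the Green function that counts only paths whose steps have length at most $m$. Consider the paths from $e$ to $g$ with exactly one longer step, which joins the points of $[e,g]$ at distances $i$ and $n-j$ from $e$, where $0\le i,j\le m$. That step has weight at least $C^{-1}q^{i+j}\mu(g)$. Since $G^{(m)}$ is radial, summing over $i$ and $j$ gives
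$$G(e,g)\ge C^{-1}\mu(g)\Big(\sum_{|u|\le m}G^{(m)}(e,u)\Big)^2.$$
By Markov's inequality, the first $k$ step lengths of the walk sum to at least $m$ with probability at most
$$\frac km\sum_u\min\{|u|,m\}\,\mu(u)\le\frac{Ck\log m}{m}.$$
So the sum in parentheses is at least $m/(C\log m)$. Therefore $\omega(k)=O(k^{-2}\log^2k)$, which completes the proof of Theorem 3.
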